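\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bn}{\mathbf n}
\newcommand{\V}{\mathbf V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{Multitype branching in a random environment and multitype coalescents:\\ A homeomorphism with multiple switching, total mergers and simultaneous mergers}
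\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez Casanova, Kurt, Nu\~nez and P\'erez used sequential sampling to match multitype continuous-state branching processes with the multitype $\Lambda$-coalescents that have neither simultaneous type switches nor total mergers. We remove both restrictions. Branching processes that may have infinite jumps and are mixed by random matrices form a space homeomorphic to the product of $\R^d$ with the space of all multitype $\Lambda$-coalescents with multiple switching. With finite jumps and nonlinear environments, the same map is a homeomorphism onto the product of $\R^d$ with the space of all limits of Galton--Watson genealogies in an i.i.d.\ environment that have no total mergers. These limits may have simultaneous mergers. We also show that no further coalescent without simultaneous mergers is obtained, and that the inverse map is discontinuous on the union of the two classes.
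\end{abstract}

\section{Introduction}

In this paper we extend the genealogical homeomorphism between multitype continuous-state branching processes (MCSBPs) and multitype $\Lambda$-coalescents due to Gonz\'alez Casanova, Kurt, Nu\~nez and P\'erez \cite[Theorem 3.1]{GKNP}. Their map, Gillespie's transform, is induced by sequential sampling. It matches the MCSBPs whose drift matrix has a prescribed diagonal with those coalescents of Johnston, Kyprianou and Rogers \cite{JKR} in which no event merges all blocks of some type. Coalescents in which several blocks switch type at once, such as the seed bank coalescent of \cite{BGKW}, are not reached. Whether such switches belong in the natural notion of a multitype $\Lambda$-coalescent is raised as an open question in \cite{GKNP}.

Our main result, Theorem \ref{thm:main}, answers this question from the side of branching processes. Simultaneous switches are the genealogical trace of a random environment that acts linearly on the population, and total mergers are the trace of jumps with an infinite coordinate. With these two additions the transform becomes a homeomorphism onto \emph{all} exchangeable and consistent multitype coalescents in which nothing else happens at the time of a merger, with $d$ growth parameters left free. Nonlinear environments always produce simultaneous mergers. If we allow them, the transform is again a homeomorphism, now onto all coalescents without total mergers that occur as limiting genealogies of culled Galton--Watson populations in an i.i.d.\ environment. This second statement appears to be new for a single type as well.

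In contrast with \cite{GKNP}, the transform is no longer a change of variables in a L\'evy measure, because one environmental event produces a random collection of families. We recover the environment from the rates through a moment problem, and prove continuity of the inverse by compactness. A further step is to show that convergence in law of branching processes forces convergence of their generators. This is needed even without an environment. Propositions 1 and 2 of \cite{GKNP} pass from parameters to laws, but the topology on parameters used there is strictly finer than convergence in law, since it does not allow small mergers to converge to a Kingman component.

\medskip

We now turn to earlier work. The $\Lambda$-coalescents of \cite{Pit99,Sag99} were linked to continuous-state branching in \cite{BLG,seven}. Caballero, Gonz\'alez Casanova and P\'erez \cite{CGP} introduced sequential sampling for these processes and gave the homeomorphism for one type. Johnston and Lambert \cite{JL} computed the local merger rates of MCSBPs. Multitype $\Lambda$-coalescents with multiple switching were introduced and characterised in \cite{dice}, where the switches are described by a measure on stochastic matrices. That characterisation is not our contribution. We use its class as a target space. Coalescents with simultaneous mergers \cite{Sch00} have multitype versions, studied in \cite{Moh,FM,DEKW}. For genealogies of culled Galton--Watson populations, and of the closely related models with independent weights, see \cite{Sch03,HM}.

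Continuous-state branching in a multiplicative L\'evy environment is treated in \cite{HLX,PP}. Our environmental events are instead multitype versions of the fixed-time discontinuities that appear in varying environments \cite{BS}. Two of our tools are borrowed. Formula \eqref{eq:gamma} is the multitype form of the classical partition formula for a normalised subordinator \cite{Pit03}, see also \cite{JL}. The idea of comparing explosive paths after a time change is taken from \cite{GH}.

\section{Multitype processes}

We fix the number $d$ of types and write $[d]=\{1,\dots,d\}$, $\one=(1,\dots,1)$, $e_i$ for the canonical vectors and $|x|$ for the $\ell^1$-norm. We use the multi-index notation $u^k$ and $k!$, the componentwise product $\odot$, and the convention $0\cdot\infty=0$.

\subsection{Multitype coalescents}

A \emph{sample} is a finite set whose elements carry types in $[d]$. A \emph{typed partition} $\pi$ of a sample is a partition together with a type for each block. We think of the elements as the blocks of a coalescent before a transition, and of $\pi$ as the outcome. A block is of \emph{kind} $(i;k)$ if it has type $i$ and contains $k_j$ elements of type $j$ for each $j$. It is \emph{trivial} if $k=e_i$, and a \emph{merger} if $|k|\ge2$. The \emph{shape} of $\pi$ is the multiset $a$ of the kinds of its blocks. We add shapes as multisets, and $\bn(a)=\sum_{(i;k)\in a}k$ is the composition of the sample. A partition or shape is nontrivial if one of its blocks is.

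\begin{definition}[Multitype coalescent]
A \emph{rate function} is a map $q$ from nontrivial shapes to $\R_+$ such that, with $q(\pi)$ its value at the shape of $\pi$,
\begin{equation}\label{eq:cons}
q(\pi)=\sum_{\pi':\,\pi'|_I=\pi}q(\pi')
\end{equation}
for all samples $I\subset I'$ and all nontrivial typed partitions $\pi$ of $I$. The sum is over typed partitions of $I'$. The coalescent $\Pi$ with rate function $q$ is the process whose restrictions to finite sets are Markov chains in which the current blocks regroup according to $\pi$ at rate $q(\pi)$.
\end{definition}

The state space $\mathbf P_d(\N)$ of typed partitions of $\N$ has the usual metric, under which partitions agreeing on $[M]$ are within distance $1/M$. We start $\Pi$ from a fixed partition into singletons with infinitely many of each type. Let $\cC$ be the set of the resulting laws on $D(\R_+,\mathbf P_d(\N))$, with the topology of weak convergence. We identify a law with its rate function. Writing $q(i;k)$ for the rate of a shape with one block, put
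\[
s(q)=\sum_{i,j}q\bigl(i;(1+\delta_{ij})e_j\bigr),\qquad \kappa_q(N)=\sum_{i,j}q(i;Ne_j),\quad N\ge2 .
\]
Every nontrivial partition restricts to one of the shapes in the first sum, so $q(a)\le s(q)$ for all $a$. We shall use the following subspaces of $\cC$.
\begin{itemize}
\item $\cC_\Lambda$: shapes with two or more nontrivial blocks have rate zero. These are the multitype $\Lambda$-coalescents of \cite{JKR}.
\item $\cC_{\rm MS}$: shapes with a merger and a further nontrivial block have rate zero. These are the multitype $\Lambda$-coalescents with multiple switching of \cite{dice}.
\item $\cC_{\rm prop}$: $\kappa_q(N)\to0$ as $N\to\infty$. These \emph{proper} coalescents have no total mergers, that is, no events merging all blocks of a type however many there are.
\end{itemize}
We say that $q$ has \emph{simultaneous mergers} if some shape with at least two mergers has positive rate.

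By \cite[Theorem 1.5]{JKR}, the elements of $\cC_\Lambda$ are given, for shapes $a$ whose only nontrivial block is of kind $(i;k)$, by
\begin{equation}\label{eq:JKR}
q(a)=\sum_j\rho_{ij}1_{\{k=(1+\delta_{ij})e_j\}}+\int_{[0,1]^d\setminus\{0\}}u^k(1-u)^{\bn(a)-k}\,\cQ_i(du).
\end{equation}
Here $\rho_{ij}\ge0$, and the only constraint is that the measures
\begin{equation}\label{eq:Lambda}
\Lambda_{ij}=\rho_{ij}\delta_0+u_j^{1+\delta_{ij}}\cQ_i(du)
\end{equation}
on $[0,1]^d$ are finite. Their moments are the rates $q(i;k+(1+\delta_{ij})e_j)$, so $q$ determines $(\rho,\cQ)$.

Our last class comes from a discrete model with $N$ individuals of each type. In each generation an independent environment $G=(G_1,\dots,G_d)$ is drawn, where $G_i$ is a probability measure on $\R_+^d$ with $G_i(w_i>0)=1$. The law of $G$ is arbitrary and may depend on $N$. Given $G$, each individual of type $i$ independently produces a vector $w$ of amounts of offspring with law $G_i$. The population is then culled to its former size: each of the $N$ new individuals of type $j$ independently picks a parent with probability proportional to $w_j$. Group a sample by parents, and give each block the type of its parent. Let $P_N(a)$ be the probability of obtaining a given partition of shape $a$.

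\begin{definition}[Galton--Watson limits]
A rate function $q$ belongs to $\cC_{\rm GW}$ if there are such models and positive numbers $c_N\to0$ with $P_N(a)/c_N\to q(a)$ for every nontrivial shape $a$.
\end{definition}

\subsection{Multitype branching processes in a L\'evy environment}

A \emph{branching mechanism} is a function $\psi:\R_+^d\to\R^d$ of the form
\[
\psi_i(\lambda)=c_i\lambda_i^2-\sum_jb_{ji}\lambda_j+\int_{[0,\infty]^d\setminus\{0\}}\bigl(e^{-\langle\lambda,w\rangle}-1+\lambda_i(1\wedge w_i)\bigr)\mu_i(dw),
\]
with $c_i\ge0$, $b_{ii}\in\R$, $b_{ji}\ge0$ for $j\ne i$, and $\int(1\wedge w_j)^{1+\delta_{ij}}\mu_i(dw)<\infty$. We identify $\psi$ with its triplet $(B,c,\mu)$. The only difference from \cite{GKNP} is that $w$ may have infinite coordinates. As in that paper, we attach to $\psi$ the pair
\begin{equation}\label{eq:oldH}
\rho_{ii}=2c_i,\qquad \rho_{ij}=b_{ji}\ \ (j\ne i),\qquad \cQ_i=\text{image of $\mu_i$ under }w\mapsto u=\Bigl(\frac{w_j}{1+w_j}\Bigr)_{j\in[d]},
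\end{equation}
where $u_j=1$ if $w_j=\infty$. We write $q_\psi$ for the rate function \eqref{eq:JKR} of this pair. We also define the \emph{growth vector} $g(\psi)\in\R^d$ and the size $\Delta(\psi)\ge0$ by
\begin{align*}
g_j(\psi)&=\sum_i\psi_i(e_j),\\
\Delta(\psi)&=\sum_i\Bigl(\psi_i(2e_i)-2\psi_i(e_i)-\sum_{j\ne i}\psi_i(e_j)\Bigr)=\sum_{i,j}\Bigl(\rho_{ij}+\int(1-e^{-w_j})^{1+\delta_{ij}}\mu_i(dw)\Bigr).
\end{align*}
For fixed $(\rho,\cQ)$, the number $g_j(\psi)$ is $-b_{jj}$ plus a constant. Thus $\psi$ is determined by $q_\psi$ and $g(\psi)$, and the latter is arbitrary.

At an environmental event the whole population reproduces at once. Such an event is described by a \emph{kernel}, that is, a function $v:\R_+^d\to\R_+^d$ with
\[
v_i(\lambda)=\sum_j\beta_{ij}\lambda_j+\int_{\R_+^d\setminus\{0\}}(1-e^{-\langle\lambda,w\rangle})\,\eta_i(dw),\qquad \beta_{ij}\ge0,\quad \int(1\wedge|w|)\,\eta_i(dw)<\infty .
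\]
A mass $x_i$ of type $i$ produces an amount $x_i\beta_{ij}$ of \emph{dust} of type $j$, and a Poisson process of \emph{families} $w$ with intensity $x_i\eta_i$, independently over $i$. The total offspring $Z$ has a law $K_v(x,\cdot)$ with Laplace transform $e^{-\langle x,v(\lambda)\rangle}$. We call $v$
\begin{itemize}
\item \emph{linear} if all $\eta_i$ vanish;
\item \emph{nonlethal} if $|v(te_j)|\to\infty$ as $t\to\infty$ for each $j$, which means that $Z_j>0$ almost surely when $x=\one$;
\item \emph{normalised} if $|v(e_j)|=1$ for each $j$.
\end{itemize}
Let $\V$ be the Polish space of normalised kernels under locally uniform convergence, and let $\V_*$ be the Borel set of its nonlethal elements other than the identity. For $v\in\V$, the function $\id-v$ is a branching mechanism with growth vector zero. We put $\Delta(v)=\Delta(\id-v)$. This is a continuous function on $\V$, bounded by $\sum_{i,j}v_i(e_j)=d$, which vanishes only at the identity.

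\begin{definition}[Parameters]
Let $\mathbf\Psi$ be the set of pairs $(\psi,\nu)$, where $\psi$ is a branching mechanism and $\nu$ is a measure on $\V_*$ with $\int\Delta\,d\nu<\infty$.
\end{definition}

The population branches according to $\psi$, and events $v$ occur at rate $\nu(dv)$. Frequencies compare several populations living in the same environment, so we consider $m\ge1$ copies at once. Put $E=(\R_+^d)^m$, $\bar E=([0,\infty]^d)^m$ and $\partial=\bar E\setminus E$, with points $x=(x^1,\dots,x^m)$. The maps $\psi$ and $v$ act on each copy separately, and $K_v$ acts on the copies independently. For $x\in E$ let $\mathcal F_x$ be the space of bounded Borel functions on $\bar E$ that are $C^2$ near $x$. For $f\in\mathcal F_x$ set
\begin{align*}
\cL f(x)={}&\sum_{\ell,i}x_i^\ell\Bigl[c_i\partial_{\ell i}^2f(x)+\sum_jb_{ji}\partial_{\ell j}f(x)+\int\bigl(f(x+w^{(\ell)})-f(x)-(1\wedge w_i)\partial_{\ell i}f(x)\bigr)\mu_i(dw)\Bigr]\\
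&+\int\bigl(K_vf(x)-f(x)\bigr)\nu(dv),
\end{align*}
where $\partial_{\ell i}=\partial/\partial x^\ell_i$ and $w^{(\ell)}$ is $w$ placed in copy $\ell$. Convergence of the last integral is checked in \eqref{eq:Kv}. The functions $\varphi_\lambda(x)=e^{-\langle\lambda,x\rangle}$, $\lambda\in E$, span a dense subalgebra of $C(\bar E)$, and
\begin{equation}\label{eq:symbol}
\cL\varphi_\lambda(x)=\varphi_\lambda(x)\langle x,\psi(\lambda)\rangle+\int\bigl(\varphi_{v(\lambda)}(x)-\varphi_\lambda(x)\bigr)\nu(dv).
\end{equation}
Since the process may explode, we first construct a slowed version. Put $\tilde\cL f(x)=e^{-|x|}\cL f(x)$ on $E$ and $\tilde\cL f=0$ on $\partial$.

\begin{theorem}\label{thm:wp}
For every $(\psi,\nu)\in\mathbf\Psi$ and $m\ge1$, the martingale problem for $\tilde\cL$ on the span of the $\varphi_\lambda$ is well posed in $D(\R_+,\bar E)$. Its solution $Y$ is absorbed on $\partial$.
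\end{theorem}

The proof is in Appendix \ref{app}. The \emph{MCSBP in the L\'evy environment} $\nu$ is the process $X$ defined, up to its explosion, by
\[
X\Bigl(\int_0^te^{-|Y(s)|}ds\Bigr)=Y(t).
\]
If it makes an infinite jump, it is stopped at the point of $\partial$ where it lands. For $\nu=0$, $m=1$ and finite jumps it is the MCSBP of \cite{GKNP}.

Let $\cB$ be the space of these processes, with the topology of weak convergence of $Y$ in $D(\R_+,\bar E)$ for every $m$ and every rational initial state in $E$. Proposition \ref{prop:branch} shows that convergence then holds from all initial states. The time change $X\mapsto Y$ embeds $D(\R_+,E)$ homeomorphically in $D(\R_+,\bar E)$, because the clocks of converging paths converge locally uniformly. \emph{For conservative processes the topology is therefore ordinary weak convergence of $X$.}

Finally, let $\cB_{\rm lin}\subset\cB$ consist of the processes for which $\nu$ is carried by linear kernels. Let $\cB_{\rm fin}\subset\cB$ consist of those for which all $\mu_i$ are carried by $\R_+^d$.

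\section{A homeomorphism between MCSBPs in a L\'evy environment and multitype coalescents}

Apply a nonlethal kernel $v$ to the mass $x=\one$. Each element of type $j$ of a sample independently chooses a family $w$ with probability $w_j/Z_j$, or the dust produced by type $i$ with probability $\beta_{ij}/Z_j$. Elements choosing the same family form a block, elements choosing dust form singletons, and each block receives the type that produced it. Let $p_v(a)$ be the probability of a given typed partition of shape $a$. We extend Gillespie's transform by
\begin{equation}\label{eq:H}
H(\psi,\nu)=\bigl(g(\psi),q_{\psi,\nu}\bigr),\qquad q_{\psi,\nu}(a)=q_\psi(a)+\int p_v(a)\,\nu(dv).
\end{equation}

\begin{theorem}[Homeomorphism]\label{thm:main}
Formula \eqref{eq:H} defines a continuous injective map $H:\cB\to\R^d\times\cC$.
\begin{enumerate}[label=(\alph*)]
\item $H$ is a homeomorphism from $\cB_{\rm lin}$ onto $\R^d\times\cC_{\rm MS}$. It maps the processes with $\nu=0$ onto $\R^d\times\cC_\Lambda$.
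\item $H$ is a homeomorphism from $\cB_{\rm fin}$ onto $\R^d\times(\cC_{\rm GW}\cap\cC_{\rm prop})$.
\item For every process in $\cB\setminus\cB_{\rm lin}$, the coalescent $q_{\psi,\nu}$ has simultaneous mergers. Hence a coalescent without simultaneous mergers comes from a process in $\cB$ if and only if it lies in $\cC_{\rm MS}$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:proof}. As a first consequence, a subset of $\cB_{\rm lin}$ is relatively compact in $\cB_{\rm lin}$ exactly when $|g(\psi)|+s(q_{\psi,\nu})$ is bounded on it. Indeed, $\cC_{\rm MS}$ is closed under pointwise limits and $q(a)\le s(q)$.

\begin{remark}
The setting of \cite[Theorem 3.1]{GKNP} is the slice of (a) on which $\nu=0$, the jumps are finite and the diagonal of $B$ is fixed. With the integrands extended by continuity,
\[
g_j(\psi)+b_{jj}=\int\frac{e^{-w_j}-1+1\wedge w_j}{u_j^2}\,d\Lambda_{jj}-\sum_{i\ne j}\int\frac{1-e^{-w_j}}{u_j}\,d\Lambda_{ij}
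\]
is a continuous function of $q_\psi$. So $H$ maps the slice onto the graph of a continuous function on $\cC_\Lambda\cap\cC_{\rm prop}$, and \eqref{eq:oldH} is a homeomorphism of the slice onto that space. A total mass $z\in(0,\infty)^d$ other than $\one$ is handled by measuring type $i$ in units of $z_i$.
\end{remark}

\begin{remark}\label{rem:norm}
Replacing $v$ by $v(\lambda\odot\cdot)$, with $\lambda\in(0,\infty)^d$, multiplies all offspring of type $j$ by $\lambda_j$ and does not change $p_v$. Every nonlethal kernel has exactly one normalised version of this form. Normalising therefore loses no genealogy, and some normalisation is needed for injectivity. For the same reason, environments that only multiply each type by a random factor are not included in $\cB$. Nonlethality ensures that frequencies are defined after an event.
\end{remark}

\subsection{The frequency process and sequential sampling}

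We next show that $q_{\psi,\nu}$ is the local genealogy in the sense of \cite{CGP,GKNP}. Let $S_m=\{x\in E:\sum_\ell x^\ell=\one\}$. Define $R:\bar E\to S_m$ by $R(x)_j^\ell=x_j^\ell/\sum_{\ell'}x_j^{\ell'}$, where a single infinite term has frequency one. This makes sense and is continuous off a closed set $\mathcal N$, on which some type has total mass zero or is infinite in two copies. On $\mathcal N$ we give $R$ a fixed value.

Fix $0<\eps<1<L$, and let $\tau$ be the exit time of $\sum_\ell X^\ell$ from $(\eps,L)^d$. The \emph{sequentially sampled process} $\overline R^n$ jumps at rate $n$ from $x\in S_m$ to a point with the law of $R(X(n^{-1}\wedge\tau))$ under $\PP_x$.

Let the elements of a sample $I$ also carry labels in $[m]$. For a typed partition $\pi$ of $I$, put $F_\pi=0$ if some block contains two different labels. Otherwise let $F_\pi(x)$ be the product over the blocks of $x_i^\ell$, where $i$ is the type and $\ell$ the label of the block. We write $F$ for the function of the trivial partition.

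\begin{theorem}\label{thm:sampling}
Let $(\psi,\nu)\in\mathbf\Psi$. Started from $x\in S_m$, the processes $\overline R^n$ converge weakly in $D(\R_+,S_m)$ to a Feller process $\mathsf R$. For every labelled sample $I$,
\[
\E_x\bigl[F(\mathsf R(t))\bigr]=\E\bigl[F_{\Pi(t)}(x)\bigr],\qquad t\ge0,
\]
where $\Pi$ is the coalescent with rate function $q_{\psi,\nu}$ started from the trivial partition of $I$. No other rate function has this property for all $m$, $x$ and $I$.
\end{theorem}

This is proved in Section \ref{sec:sampling}.

\subsection{Examples and limits of the correspondence}

\begin{example}[Simultaneous switching]
A normalised linear kernel is a matrix with $\sum_i\beta_{ij}=1$. It sends $x$ to $(\sum_i\beta_{ij}x_i)_j$, and each block of type $j$ independently takes type $i$ with probability $\beta_{ij}$. This is the dice mechanism of \cite{dice}. For $d=2$, take $\mu=0$ and $c_1>0=c_2$, and let the events be $(x_1,x_2)\mapsto((1-p)x_1+px_2,x_2)$ and their mirror images, with $\int p\,d\nu<\infty$. We obtain the seed bank coalescent with simultaneous switching \cite{BGKW}.
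\end{example}

\begin{example}[Poisson--Dirichlet coalescents]
Let $d=1$, $\psi=0$ and $\nu=\delta_v$. The kernels $v(\lambda)=\lambda^\alpha$, $0<\alpha<1$, and $v(\lambda)=\vartheta\log(1+(e^{1/\vartheta}-1)\lambda)$, $\vartheta>0$, give coalescents whose blocks regroup at rate one according to a Poisson--Dirichlet partition with parameters $(\alpha,0)$ and $(0,\vartheta)$, see \cite{Pit03}. By Theorem \ref{thm:main}, no other pair with $g=0$ gives these coalescents.
\end{example}

\begin{example}[A merger accompanied by switches]
Let $d=2$. At rate one, every block tosses a fair coin. The blocks of type 1 showing heads merge into one block of type 1, and those of type 2 showing heads switch separately to type 1. This coalescent is proper and has no simultaneous mergers, but it is not in $\cC_{\rm MS}$. By (c) it is not a local genealogy of any process in $\cB$, and by (b) it is not a Galton--Watson limit either.
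\end{example}

\begin{example}[The landing point is needed]
Let $d\ge2$, $j\in\{1,2\}$, $\psi_1(\lambda)=e^{-n\lambda_j}-1$, $\psi_i=0$ for $i\ne1$, and $\nu=0$. The coalescents converge to the one with $\cQ_1=\delta_{e_j}$, which depends on $j$. In the one-point compactification of $\R_+^d$, both sequences of branching processes converge to the constant process killed at rate $x_1$. So (a) would be false with a single cemetery point.
\end{example}

\begin{example}[One copy is not enough]
Let $d=3$, $\psi=0$ and $\bar x=|x|/3$. At rate one apply $x\mapsto\bar x\one+\frac13O(x-\bar x\one)$, where $O$ is a uniform rotation of the plane $\one^\perp$. Using a uniform reflection instead leaves the law of a single copy unchanged. It changes $\nu$, and therefore the coalescent.
\end{example}

\begin{example}[Parts (a) and (b) cannot be merged]
Let $d=1$, $\psi_n=0$ and $\nu_n=\delta_{v_n}$ with $v_n(\lambda)=\lambda^{1/n}$. At an event, $N$ given blocks all merge with probability $\prod_{l<N}(1-1/(nl))\to1$. Hence $H(0,\nu_n)\to H(\psi,0)$, where $\psi(\lambda)=\lambda-1_{\{\lambda>0\}}$ corresponds to $\cQ=\delta_1$. However, for $\lambda>0$,
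\[
\cL_n\varphi_\lambda(x)\to e^{-x}-e^{-\lambda x},\qquad\text{whereas}\qquad \cL\varphi_\lambda(x)=x(\lambda-1)e^{-\lambda x}.
\]
By Proposition \ref{prop:branch} the processes do not converge to the one with parameters $(\psi,0)$. Thus $H^{-1}$ is discontinuous on $H(\cB_{\rm lin}\cup\cB_{\rm fin})$.
\end{example}

\section{Proof of the homeomorphism}\label{sec:proof}

We first prove the result at the level of parameters. We say that $(\psi_n,\nu_n)\to(\psi,\nu)$ in $\mathbf\Psi$ if
\begin{equation}\label{eq:conv}
\cL_n\varphi_\lambda(x)\to\cL\varphi_\lambda(x)\qquad\text{for all $m$, all $\lambda\in E$ and all rational $x\in E$.}
\end{equation}
Convergence of rate functions is understood pointwise. In Sections \ref{sec:coal} and \ref{sec:branch} we identify these two notions with convergence of the processes.

\subsection{The transform between parameter spaces}

Put $\|\psi\|=\Delta(\psi)+|g(\psi)|$. Constants denoted by $C$ may change from line to line.

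\begin{lemma}\label{lem:mech}
\begin{enumerate}[label=(\roman*)]
\item We have $|\psi(\lambda)|\le C_\lambda\|\psi\|$. Every sequence of mechanisms with $\|\psi_n\|$ bounded has a subsequence converging pointwise to a mechanism.
\item We have $-\psi_i(\lambda)\le C\|\psi\|(1+|\lambda|)$, and $\psi_i(\lambda)\le\|\psi\|\lambda_i$ if $\lambda_i\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definitions give $|\psi_i(e_j)|\le\|\psi\|$ for all $i,j$. Since $u_j\le1-e^{-w_j}\le2u_j$, the total mass of the measures \eqref{eq:Lambda} satisfies
\begin{equation}\label{eq:mass}
\sum_{i,j}\Lambda_{ij}([0,1]^d)=s(q_\psi)\le\Delta(\psi)\le4s(q_\psi).
\end{equation}
Fix $i$ and $\lambda$, and regard $\chi=e^{-\langle\lambda,w\rangle}-1+\lambda_i(1-e^{-w_i})$ as a function of $u\in[0,1]^d$. It is continuous, smooth near $0$, and $\chi(0)=\partial_i\chi(0)=0$. Hence $\chi=\sum_ju_j^{1+\delta_{ij}}\chi_j$ with continuous $\chi_j$: use Taylor's formula near $0$, divide by $\sum_ju_j^{1+\delta_{ij}}$ away from $0$, and glue with a partition of unity. Necessarily $\chi_j(0)=-\lambda_j$ for $j\ne i$ and $\chi_i(0)=(\lambda_i^2-\lambda_i)/2$. Therefore
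\begin{equation}\label{eq:rep}
\psi_i(\lambda)=\lambda_i\psi_i(e_i)+\sum_j\int\chi_j\,d\Lambda_{ij},
\end{equation}
which gives the bound in (i). Along a subsequence of a bounded sequence, the numbers $\psi_{n,i}(e_i)$ converge and the measures $\Lambda^n_{ij}$ converge weakly. The relations $u_l^{1+\delta_{il}}\Lambda_{ij}=u_j^{1+\delta_{ij}}\Lambda_{il}$ pass to the limit, and they characterise families of the form \eqref{eq:Lambda}. Now \eqref{eq:rep} proves (i).

For (ii), note that $\sum_j\psi_i(\lambda_je_j)\le\psi_i(\lambda)\le\psi_i(\lambda_ie_i)$. Each function $f(t)=\psi_i(te_j)$ is convex with $f(0)=0$. Thus $f(t)\le tf(1)$ for $t\le1$, and $f(t)\ge tf(1)$ for $t\ge1$. It remains to bound $f$ from below on $[0,1]$. For $j\ne i$ we have $f(t)\ge f(1)$ there. For $j=i$ we have $f(t)\ge f(1)-(1-t)(f(2)-f(1))\ge-3\|\psi\|$.
\end{proof}

Applied to $\id-v$, and using that $v$ is increasing, the lemma gives for $v\in\V$
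\begin{equation}\label{eq:v}
|v(\lambda)-\lambda|\le C_\lambda\Delta(v),\qquad (1-\Delta(v))(1\wedge\lambda_i)\le v_i(\lambda)\le\lambda_i+C\Delta(v)(1+|\lambda|).
\end{equation}
Integrating \eqref{eq:rep} shows that the \emph{mean mechanism} $\bar\psi=\psi+\int(\id-v)\,\nu(dv)$ is a mechanism. We put
\[
\theta=\|\bar\psi\|=\|\psi\|+\int\Delta\,d\nu .
\]
From \eqref{eq:symbol} and \eqref{eq:v} we get, for $x\in E$,
\begin{equation}\label{eq:lip}
|\cL\varphi_\lambda(x)|+|\nabla\cL\varphi_\lambda(x)|\le C_\lambda\theta(1+|x|).
\end{equation}
In particular $\tilde\cL\varphi_\lambda\in C(\bar E)$.

In the coordinates $\xi_i^\ell=e^{-x_i^\ell}$, the space $\bar E$ is a cube and the $\varphi_\lambda$ with integer $\lambda$ are the monomials. Every $f\in\mathcal F_x$ satisfies
\begin{equation}\label{eq:taylor}
\bigl|f-f(x)-\langle\nabla_\xi f(x),\xi-\xi(x)\rangle\bigr|\le C_f\,\|\xi-\xi(x)\|_2^2\qquad\text{on }\bar E.
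\end{equation}
Call a linear functional $A$ on $\mathcal F_x$ \emph{admissible at $x$} if $A1=0$ and $Af\ge0$ whenever $f\ge0=f(x)$. By \eqref{eq:taylor}, $|Af|$ is then controlled by the values of $A$ on monomials of degree at most two. The functional $f\mapsto K_vf(x)-f(x)$ is admissible, so \eqref{eq:v} yields
\begin{equation}\label{eq:Kv}
|K_vf(x)-f(x)|\le C_{f,x}\,\Delta(v).
\end{equation}
Thus $\cL f(x)$ is well defined. It is also admissible. Indeed, at a minimum of $f$ we have $\partial_{\ell i}f=0\le\partial_{\ell i}^2f$ if $x_i^\ell>0$. If $x_i^\ell=0$, then $\partial_{\ell i}f\ge0$, and it enters with the coefficient $\sum_{j\ne i}b_{ij}x_j^\ell\ge0$. For $f$ vanishing near $x$ we have $\cL f(x)=\int f\,dJ_x$, where the jump measure $J_x$ is finite outside every neighbourhood of $x$.

\begin{lemma}\label{lem:kor}
Let $x_n\to x\in E$, and let $A_n$ be admissible at $x_n$ with $A_n\varphi_\lambda\to\cL\varphi_\lambda(x)$ for all $\lambda$. Then $A_nf\to\cL f(x)$ for every $f\in\mathcal F_x$ that is continuous $J_x$-almost everywhere.
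\end{lemma}

\begin{proof}
By \eqref{eq:taylor}, the $A_n$ and $f\mapsto\cL f(x)$ are uniformly bounded functionals on the $C^2$ functions on the cube. Polynomials are dense in that space, so the claim holds there. After subtracting a $C^2$ function we may assume that $f$ vanishes near $x$. For every $\eps>0$ there are then smooth $f_-\le f\le f_+$ that vanish near $x$ and satisfy $\int(f_+-f_-)\,dJ_x<\eps$. For large $n$ we have $A_nf_-\le A_nf\le A_nf_+$, and the claim follows.
\end{proof}

If $x\in S_m$, then $J_x(\mathcal N)=0$. This is because a jump governed by $\mu_i$ increases one copy only, and the events are nonlethal. So Lemma \ref{lem:kor} applies to $f\circ R$ for every polynomial $f$.

\begin{lemma}\label{lem:freq}
The function $q=q_{\psi,\nu}$ is a rate function. For every labelled sample and $x\in S_m$,
\begin{equation}\label{eq:freq}
\cL(F\circ R)(x)=\sum_{\pi\text{ nontrivial}}q(\pi)\bigl(F_\pi(x)-F(x)\bigr).
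\end{equation}
Each $q(a)$ is a finite linear combination of values of the right-hand side at rational points, where the sample, points and coefficients depend on $a$ only.
\end{lemma}

\begin{proof}
We start with the last claim, which holds for any function $q$ of shapes. Let $a$ consist of $(i_1;k_1),\dots,(i_h;k_h)$. Take $m=h+1$ and a sample in which the elements with label $\ell\le h$ have composition $k_\ell$, and label $m$ is not used. The right-hand side of \eqref{eq:freq} is a polynomial of bounded degree in $(x^1,\dots,x^h)$, which ranges over a set with nonempty interior. The coefficient of $x^1_{i_1}\cdots x^h_{i_h}$ is $q(a)$. Indeed, exactly one partition has this monomial as its $F_\pi$, and that partition has the nontrivial shape $a$. Interpolation gives the claim.

Now apply $K_v$ at $x\in S_m$. The superposition of the $m$ offspring populations is the offspring of the mass $\one$. A family produced by type $i$ belongs to copy $\ell$ with probability $x_i^\ell$, independently of the other families, and the dust produced by type $i$ is divided in the same proportions. Since $F\circ R$ is the probability that every element of the sample falls in the copy given by its label,
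\[
K_v(F\circ R)(x)-F(x)=\sum_\pi p_v(\pi)\bigl(F_\pi(x)-F(x)\bigr).
\]
By \eqref{eq:Kv} and the first paragraph, $p_v(a)\le C_a\Delta(v)$ for nontrivial $a$. So $q$ is finite, and \eqref{eq:cons} is inherited from $q_\psi$ and the $p_v$.

The contribution of $\psi$ is computed as in \cite{GKNP}. By homogeneity $\sum_\ell x_i^\ell\partial_{\ell i}(F\circ R)=0$, so the compensators and the diagonal of $B$ drop out. The chain rule turns the remaining differential terms into
\[
\sum_ic_i\sum_{\ell,\ell'}x_i^\ell(\delta_{\ell\ell'}-x_i^{\ell'})\partial_{\ell i}\partial_{\ell' i}F+\sum_{i\ne j}b_{ji}\sum_\ell(x_i^\ell-x_j^\ell)\partial_{\ell j}F .
\]
The first sum contributes $2c_i(F_\pi-F)$ for each pair of elements of type $i$, where $\pi$ merges the pair into a block of type $i$. The second contributes $b_{ji}(F_\pi-F)$ for each element of type $j$, where $\pi$ gives it type $i$. Finally,
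\[
R(x+w^{(\ell)})_j^{\ell'}=(1-u_j)x_j^{\ell'}+u_j\delta_{\ell\ell'},
\]
also when $w_j=\infty$. Hence $\sum_\ell x_i^\ell F(R(x+w^{(\ell)}))$ is the mean of $F_\pi(x)$ when each element of type $j$ independently joins one block of type $i$ with probability $u_j$. Together these terms give \eqref{eq:JKR}.
\end{proof}

\begin{lemma}\label{lem:lower}
With $q=q_{\psi,\nu}$, a constant $C$ depending on $d$ only, and $N\ge2$,
\[
\theta\le|g(\psi)|+Cs(q),\qquad \int\sum_{i,j}\eta_i(w_j>N)\,\nu(dv)\le C\kappa_q(N).
\]
Moreover, $q$ is proper if and only if all $\mu_i$ are carried by $\R_+^d$.
\end{lemma}

\begin{proof}
Let $Z$ have law $K_v(\one,\cdot)$ with $v\in\V_*$. The normalisation says $\E e^{-Z_j}=e^{-1}$, so $\PP(Z_j\le2)\ge c_0:=e^{-1}-e^{-2}$. By Mecke's formula, for $N\ge1$,
\begin{align*}
p_v(i;Ne_j)&=1_{\{N=1\}}\beta_{ij}\E\frac1{Z_j}+\int\E\Bigl(\frac{w_j}{w_j+Z_j}\Bigr)^N\eta_i(dw)\\
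&\ge c_0\Bigl(1_{\{N=1\}}\frac{\beta_{ij}}2+\int\Bigl(\frac{w_j}{w_j+2}\Bigr)^N\eta_i(dw)\Bigr).
\end{align*}
As $1-e^{-t}\le3t/(t+2)$, this gives $\Delta(v)\le Cs(p_v)$. With \eqref{eq:mass}, the first bound follows. The second follows from $(N/(N+2))^N\ge e^{-2}$.

A nonlethal kernel produces either dust of type $j$ or infinitely many families with $w_j>0$. No family therefore makes up all of $Z_j$, and $p_v(i;Ne_j)\downarrow0$. By dominated convergence, $\kappa_q(N)\to\sum_{i,j}\mu_i(w_j=\infty)$.
\end{proof}

\begin{proposition}\label{prop:inj}
The map $H$ is injective on $\mathbf\Psi$. If $\nu\ne0$, then $q_{\psi,\nu}\notin\cC_\Lambda$. If $\nu$ charges nonlinear kernels, then $q_{\psi,\nu}$ has simultaneous mergers.
\end{proposition}

\begin{proof}
For $v\in\V_*$, $\lambda\in(0,\infty)^d$ and a kind $(i;k)$, put
\[
y_{i;k}(v,\lambda)=(-1)^{|k|-1}\lambda^k\partial^kv_i(\lambda)=\lambda^k\Bigl(\sum_j\beta_{ij}1_{\{k=e_j\}}+\int w^ke^{-\langle\lambda,w\rangle}\eta_i(dw)\Bigr),
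\]
and write $y^a=\prod_{(i;k)\in a}y_{i;k}$. Suppose $\bn=\bn(a)\ge\one$, and let $\Gamma(\bn)=\prod_j(n_j-1)!$ and $d^\times\lambda=\prod_jd\lambda_j/\lambda_j$. Insert
\[
\Gamma(\bn)Z^{-\bn}=\int\lambda^{\bn}e^{-\langle\lambda,Z\rangle}d^\times\lambda
\]
in the definition of $p_v(a)$, and apply the multivariate Mecke formula to the sum over distinct families. This gives
\begin{equation}\label{eq:gamma}
\Gamma(\bn(a))\,p_v(a)=\int y(v,\lambda)^a\,e^{-|v(\lambda)|}\,d^\times\lambda .
\end{equation}

Call $a$ \emph{rich} if $\bn(a)\ge\one$ and $a$ has at least two nontrivial blocks. Whether $y_{i;k}(v,\lambda)$ is positive does not depend on $\lambda$. Since $v$ is normalised, for each $j$ some $y_{i;e_j}$ is positive. Since also $v\ne\id$, some nontrivial kind has $y_{i;k}>0$, and this kind can be chosen to be a merger if $v$ is not linear. Taking it twice, we find a rich $a$ with $y(v,\cdot)^a>0$. There are countably many shapes, so \eqref{eq:gamma} proves the last two assertions.

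The Borel map $(v,\lambda)\mapsto y(v,\lambda)$ is injective. Indeed, $y(v,\lambda)$ gives all derivatives at $\one$ of $\tilde v=v(\lambda\odot\cdot)$. This function is analytic on $(0,\infty)^d$, continuous on $\R_+^d$ and zero at $0$, so it is determined. Then $1/\lambda_j$ is the unique $t$ with $|\tilde v(te_j)|=1$.

Fix a rich $a$, and let $\sigma_a$ be the image under this map of the measure $y^ae^{-|v(\lambda)|}\nu(dv)\,d^\times\lambda$. Write $q=q_{\psi,\nu}$. Since $q_\psi$ vanishes on rich shapes, \eqref{eq:gamma} gives
\[
\int y^{a'}d\sigma_a=\Gamma(\bn(a+a'))\,q(a+a')
\]
for every shape $a'$, including the empty one. Let $a'$ consist of $l$ blocks of kind $(i;k)$. A sample of composition $lk$ has $(lk)!/(l!\,(k!)^l)$ typed partitions of this shape. By \eqref{eq:cons}, this number times $q(a+a')$ is at most $q(a)$. Hence
\[
\int y_{i;k}^l\,d\sigma_a\le q(a)\,l!\,(k!)^l\,\frac{\Gamma(\bn(a)+lk)}{(lk)!},
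\]
and the last ratio is a polynomial in $l$. Every coordinate thus has a finite exponential moment under $\sigma_a$. The finite-dimensional marginals of $\sigma_a$ are therefore determined by their moments, and so $q$ determines $\sigma_a$.

An injective Borel map between standard Borel spaces sends Borel sets to Borel sets. Consequently $q$ determines $\nu$ on $\{v:y(v,\one)^a>0\}$. These sets cover $\V_*$ as $a$ runs over the rich shapes. So $q$ determines $\nu$, and then $q_\psi$ by subtraction. Together with $g(\psi)$ this determines $\psi$.
\end{proof}

\begin{proposition}\label{prop:param}
Let $(\psi_n,\nu_n)\in\mathbf\Psi$.
\begin{enumerate}[label=(\roman*)]
\item If $(\psi_n,\nu_n)\to(\psi,\nu)$ in $\mathbf\Psi$, then $H(\psi_n,\nu_n)\to H(\psi,\nu)$.
\item Suppose that $H(\psi_n,\nu_n)\to(g,q)$, and that either all $\nu_n$ are carried by linear kernels or $q$ is proper. Then $(\psi_n,\nu_n)$ converges in $\mathbf\Psi$ to a pair with $H(\psi,\nu)=(g,q)$. In the first case $\nu$ is carried by linear kernels.
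\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $m=1$ the normalisation gives $\cL\varphi_{e_j}(\one)=e^{-1}g_j(\psi)$, so the growth vectors converge. The rates converge by Lemmas \ref{lem:kor} and \ref{lem:freq}.

(ii) By (i) and Proposition \ref{prop:inj}, it suffices to find a convergent subsequence within any subsequence. By Lemma \ref{lem:lower}, $\theta_n=\|\bar\psi_n\|$ is bounded. By Lemma \ref{lem:mech} we may assume that $\bar\psi_n$ converges pointwise to a mechanism $\bar\psi$. The measures $\hat\nu_n=\Delta^2\nu_n$ on $\V$ have bounded mass.

\emph{Step 1: the $\hat\nu_n$ are tight.} The normalised linear kernels form a compact set, so only the proper case needs an argument. For $0\le t\le N$ and $N\ge2$ we have $t\le2N(1-e^{-t})$. Subadditivity and the normalisation then give
\[
|v(\eps\one)|\le\sum_j|v(\eps e_j)|\le2d\eps N+\sum_{i,j}\eta_i(w_j>N).
\]
By Lemma \ref{lem:lower},
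\[
\limsup_n\int|v(\eps\one)|\,d\hat\nu_n\le C\eps N+C\kappa_q(N).
\]
For each fixed $n$, the integral decreases to $0$ as $\eps\downarrow0$. Since $q$ is proper, it therefore tends to $0$ uniformly in $n$. Choose $\eps_l$ so that it is at most $4^{-l}$ for all $n$. The set
\[
\{v\in\V:|v(\eps_l\one)|\le2^{-l}\text{ for all }l\ge l_0\}
\]
is closed. It is also equicontinuous, because kernels are increasing and subadditive. Hence it is compact, and its complement has $\hat\nu_n$-mass at most $2^{1-l_0}$.

We may thus assume that $\hat\nu_n\to\hat\nu$ weakly. Since $\hat\nu_n(\Delta<\eps)\le\eps\theta_n$, the limit does not charge the identity. Put $\nu=\Delta^{-2}\hat\nu$. For every lower semicontinuous $\Phi\ge0$ on $\V\setminus\{\id\}$,
\begin{equation}\label{eq:lsc}
\int\Phi\,d\nu\le\liminf_n\int\Phi\,d\nu_n .
\end{equation}
In particular $\int\Delta\,d\nu<\infty$.

\emph{Step 2: $\nu$ is carried by $\V_*$.} In the linear case $\nu$ is carried by normalised linear kernels, and these are nonlethal. In the proper case, fix $j$ and $N\ge2$, and let $\phi(t)=|v(te_j)|$. Sum over the families with $w_j>0$ produced by the mass $\one$, and put
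\[
T_N(v)=\E\sum_w\Bigl(\frac{w_j}{Z_j}\Bigr)^N=\frac1{(N-1)!}\int_0^\infty t^{N-1}|\phi^{(N)}(t)|\,e^{-\phi(t)}dt .
\]
The equality is proved like \eqref{eq:gamma}. Convergence of Bernstein functions implies convergence of their derivatives on $(0,\infty)$, so $T_N$ is lower semicontinuous by Fatou's lemma. On $\V_*$ it equals $\sum_ip_v(i;Ne_j)$. Hence \eqref{eq:lsc} gives $\int T_N\,d\nu\le\kappa_q(N)\to0$.

If $z=\phi(\infty)$ is finite, then $z\ge1$, there is no dust of type $j$, and with probability $ze^{-z}$ exactly one family has $w_j>0$. In that case $\inf_NT_N(v)\ge ze^{-z}>0$. Such kernels therefore form a $\nu$-null set.

\emph{Step 3: the limit.} Put $\psi=\bar\psi-\int(\id-v)\,d\nu$. The functions
\[
\bar\psi_n-\int_{\{\Delta>\eps\}}(\id-v)\,d\nu_n=\psi_n+\int_{\{\Delta\le\eps\}}(\id-v)\,d\nu_n
\]
are mechanisms with $\|\cdot\|\le\theta_n$. Let $n\to\infty$, and then let $\eps\downarrow0$ through values with $\nu(\Delta=\eps)=0$. The pointwise limit is $\psi$, which is thus a mechanism by Lemma \ref{lem:mech}(i). With $h(v)=\langle x,\lambda-v(\lambda)\rangle$, formula \eqref{eq:symbol} reads
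\[
\frac{\cL_n\varphi_\lambda(x)}{\varphi_\lambda(x)}=\langle x,\bar\psi_n(\lambda)\rangle+\int\frac{e^{h(v)}-1-h(v)}{\Delta(v)^2}\,\hat\nu_n(dv).
\]
By \eqref{eq:v}, the integrand is bounded, and it is continuous off the identity. This proves \eqref{eq:conv}.
\end{proof}

\subsection{The topological space of multitype coalescents}\label{sec:coal}

\begin{lemma}\label{lem:coal}
Coalescents converge in $\cC$ if and only if their rate functions converge pointwise.
\end{lemma}

\begin{proof}
If the rates converge, so do the restrictions to $[M]$, which are finite Markov chains. The restriction to $[M]$ determines a path up to uniform distance $1/M$, so the coalescents converge.

Conversely, consider the restriction to a sample, and let $r$ be its total initial jump rate. It has not jumped by time $1$ with probability $e^{-r}$. Its first jump occurs before time $1$ and leads to $\pi$ with probability $q(\pi)\int_0^1e^{-rt}dt$. These events are continuity sets of every law in $\cC$, so weak convergence implies convergence of $q(\pi)$.
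\end{proof}

We now identify the two ranges. The next statement can also be read off from the characterisation in \cite{dice}. We include a short derivation from Proposition \ref{prop:param}.

\begin{proposition}\label{prop:MS}
The rate functions $q_{\psi,\nu}$ with $\nu$ carried by linear kernels are exactly the elements of $\cC_{\rm MS}$.
\end{proposition}

\begin{proof}
Linear kernels produce no mergers, which gives one inclusion. Let $q\in\cC_{\rm MS}$ and fix $i$. For $k\le\bn$ with $|k|\ge2$, let $r_{\bn,k}$ be the rate of the shape of composition $\bn$ whose only nontrivial block is of kind $(i;k)$. By \eqref{eq:cons},
\[
r_{\bn,k}=r_{\bn+e_j,k}+r_{\bn+e_j,k+e_j}\qquad\text{for all }j.
\]
By \cite[Theorem 1.7]{JKR}, any nonnegative solution of this recursion on $\{|k|\ge2\}$ has the form
\[
r_{\bn,k}=\varrho_i(k)1_{\{|k|=2\}}+\int u^k(1-u)^{\bn-k}\cQ_i(du),
\]
with $\varrho_i\ge0$ and a measure $\cQ_i$ on $[0,1]^d\setminus\{0\}$ that integrates $u^k$ for $|k|\ge2$. For $j\ne i$, sum over the mergers that contain a given element of type $j$. By \eqref{eq:cons},
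\[
q(i;e_j)\ge\sum_l(n_l-\delta_{jl})\varrho_i(e_j+e_l)+\int u_j\bigl(1-(1-u)^{\bn-e_j}\bigr)\cQ_i(du).
\]
Taking $\bn=N\one$ and $N\to\infty$ shows that $\varrho_i(k)=0$ unless $k=2e_i$, and that $\int u_j\,d\cQ_i<\infty$. So there is a mechanism $\psi$ with these $\cQ_i$, with $\rho_{ii}=\varrho_i(2e_i)$, and with $\rho_{ij}=0$ for $j\ne i$.

The difference $q'=q-q_\psi$ satisfies \eqref{eq:cons} and vanishes on all shapes containing a merger. For any other nontrivial $\pi$, the value $q'(\pi)$ is the sum of $q'$ over the merger-free extensions of $\pi$ to a sample of composition $N\one$. The sum of $q_\psi$ over these extensions is at most $\sum_{i\ne j}\int u_j(1-u)^{N\one-e_j}d\cQ_i$, which tends to $0$. Thus $q'\ge0$, and $q'$ is a rate function without mergers.

Run the corresponding coalescent for a time $t$. The types of its blocks are exchangeable within each initial type. By de Finetti's theorem for partially exchangeable sequences, the probability of seeing $\pi$ is $\E\,p_{v_t}(\pi)$ for a random normalised linear kernel $v_t$. Let $\nu_t$ be $t^{-1}$ times the law of $v_t$, restricted to $\V_*$. Then $q_{\psi,\nu_t}\to q_\psi+q'=q$ as $t\downarrow0$, and Proposition \ref{prop:param}(ii) completes the proof.
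\end{proof}

\begin{proposition}\label{prop:GW}
The set $\cC_{\rm GW}$ is the closure of $\{q_{\psi,\nu}:(\psi,\nu)\in\mathbf\Psi\}$.
\end{proposition}

\begin{proof}
\emph{Galton--Watson limits lie in the closure.} We replace the $N$ parents of each type by a Poisson number of parents, and show that the error is small compared with $s(P_N)$. Fix $G$, and let $p^M(a)$ be the partition probability when there are $M_i\ge1$ parents of type $i$. Write $p^N$ for $p^{N\one}$, and let $N'=\lceil N/2\rceil$. We claim that for $N\ge2$,
\begin{equation}\label{eq:half}
s(p^N)\ge1/N,\qquad s(p^{N'})\le128\,s(p^N).
\end{equation}
Fix $j$, and let $u_\iota$ be the share of parent $\iota$ in the offspring of type $j$. Put
\[
s_j=\sum_{\iota\text{ of type }j}u_\iota^2+\sum_{\iota\text{ not of type }j}u_\iota .
\]
Then $1/N\le s_j\le1$ and $s(p^N)=\sum_j\E s_j$. Condition on the shares, and retain $N'$ uniformly chosen parents of each type. The total share $U$ of the retained parents of type $j$ has mean at least $(1-s_j)/2$ and variance at most $s_j$. If $s_j\le1/2$, Chebyshev's inequality gives $\PP(U<1/8)\le64s_j$. On $\{U\ge1/8\}$, the value of $s_j$ recomputed for the retained parents is at most $64s_j$. So the recomputed value has conditional mean at most $128s_j$, and this is trivially true if $s_j>1/2$. This proves \eqref{eq:half}.

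Let $a$ be nontrivial with $\bn(a)\ge\one$ and with $h_i$ blocks of type $i$. The gamma integral used for \eqref{eq:gamma} gives
\[
p^M(a)=\phi(M)\prod_i\frac{M_i!}{(M_i-h_i)!},\qquad \phi(M)=\int\prod_i\hat G_i(\lambda)^{M_i-h_i}\,\omega(d\lambda),
\]
where $\hat G_i$ is the Laplace transform of $G_i$, and $\omega$ is a positive measure that does not depend on $M$. The function $\phi$ is nonnegative, and it is decreasing and convex in each variable. For large $N$, its partial derivatives on $\{M\ge\frac34N\one\}$ are therefore at most $C\phi(N'\one)/N$ in absolute value. Hence, for $|M-N\one|\le N^{2/3}$,
\[
|p^M(a)-p^N(a)|\le C_aN^{-1/3}p^{N'}(a)\le C_aN^{-1/3}s(p^N),
\]
uniformly in $G$. By consistency, the bound by $C_aN^{-1/3}s(p^N)$ extends to all nontrivial $a$.

Consider the nonlethal kernel $v$ with $\eta_i=NG_i$ and $\beta_{ij}=\eps\delta_{ij}$. Its numbers $M_i$ of families are Poisson with mean $N$. Given $M\ge\one$, its partition probabilities tend to $p^M$ as $\eps\downarrow0$. Also, $\PP(|M-N\one|>N^{2/3})$ decays faster than any power of $N$. Average over $G$, use $s(P_N)\ge1/N$, and choose $\eps=\eps_N$ small enough for the first $N$ shapes in some enumeration. For each $a$ and all large $N$ we obtain
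\[
|\E\,p_v(a)-P_N(a)|\le C_aN^{-1/3}s(P_N).
\]
Suppose that $P_N/c_N\to q$, so that $s(P_N)/c_N$ is bounded. Let $\nu_N$ be $c_N^{-1}$ times the law of the normalised version of $v$, see Remark \ref{rem:norm}. Then $q_{0,\nu_N}\to q$.

\emph{The converse.} A diagonal argument shows that $\cC_{\rm GW}$ is closed. Let $\nu$ be finite and $c_N=N^{-1/2}$. With probability $1-c_N\nu(\V_*)$ take $G_i=\delta_{e_i}$, in which case nontrivial partitions have probability $O(1/N)$. With probability $c_N\nu(dv)$ let $G_i$ be $K_v(e_i/N,\cdot)$ shifted by $N^{-2}e_i$. This amounts to assigning the families of $K_v(\one,\cdot)$ to uniformly chosen parents of the appropriate type, sharing the dust equally, and adding dust of mass $1/N$ to each type. The partition probabilities then tend to $p_v$. Thus $q_{0,\nu}\in\cC_{\rm GW}$.

It remains to approximate any $q_{\psi,\nu}$ by rate functions of this form. By additivity and truncation of $\nu$, it suffices to treat $q_\psi$. We may replace $\rho_{ii}$ by an atom $\rho_{ii}n^2\delta_{e_i/n}$ of $\cQ_i$, after removing from $\cQ_i$ a small neighbourhood of $0$ and contracting it by the factor $1-1/n$. We may therefore assume that $c=0$ and that the $\mu_i$ are finite measures on $\R_+^d$. We may also assume $g(\psi)=0$ and $\psi\ne0$. Then $v_n=\id-\psi/n$ lies in $\V_*$ for large $n$, and $(0,n\delta_{v_n})\to(\psi,0)$ by \eqref{eq:symbol}. Proposition \ref{prop:param}(i) gives convergence of the rates.
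\end{proof}

\subsection{The topological space of branching processes}\label{sec:branch}

\begin{proposition}\label{prop:branch}
Processes converge in $\cB$ if and only if their parameters converge in $\mathbf\Psi$. In that case $Y_n\Rightarrow Y$ whenever the initial laws converge on $\bar E$. If $\nu_n=\nu=0$, convergence of the processes for $m=1$ already implies convergence in $\cB$.
\end{proposition}

\begin{proof}
Assume \eqref{eq:conv}. By Proposition \ref{prop:param}(i) and Lemma \ref{lem:lower}, $\theta_n$ is bounded. By \eqref{eq:lip}, the functions $\tilde\cL_n\varphi_\lambda$ are equicontinuous on $E$ and uniformly small for large $|x|$. Hence they converge uniformly to $\tilde\cL\varphi_\lambda$. On a compact state space, uniform convergence of generators on a dense algebra implies that the solutions of the martingale problems are tight, and that every limit point solves the limiting problem \cite[Lemma 4.5.1 and Remark 4.5.2]{EK}. Theorem \ref{thm:wp} now gives $Y_n\Rightarrow Y$.

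Conversely, assume convergence in $\cB$ and fix a rational $x\in E$. Put
\[
\omega_n(t)=\E_x\Bigl[1\wedge\sup_{s\le t}|Y_n(s)-x|\Bigr].
\]
Weak convergence and right continuity of $Y$ at $0$ give $\lim_{t\downarrow0}\limsup_n\omega_n(t)=0$. By \eqref{eq:lip}, the supremum and the Lipschitz constant of $\tilde\cL_n\varphi_\lambda$ are at most $C_\lambda\theta_n$. The martingale property therefore yields
\begin{equation}\label{eq:short}
\Bigl|\frac{\E_x\varphi_\lambda(Y_n(t))-\varphi_\lambda(x)}t-\tilde\cL_n\varphi_\lambda(x)\Bigr|\le C_\lambda\theta_n\,\omega_n(t).
\end{equation}
Suppose that $\theta_n\to\infty$ along a subsequence. Take $t=1/\theta_n$ and divide by $\theta_n$. This gives
\[
|\tilde\cL_n\varphi_\lambda(x)|/\theta_n\le C_\lambda\,\omega_n(1/\theta_n)\to0 .
\]
So the pairs $(\psi_n/\theta_n,\nu_n/\theta_n)$ converge to $(0,0)$ in $\mathbf\Psi$, and their images under $H$ tend to zero. Each of these pairs has $\theta=1$, which contradicts Lemma \ref{lem:lower}.

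Hence $\theta_n$ is bounded. For all but countably many $t$, the expectation in \eqref{eq:short} converges to the one for $Y$, which satisfies the analogous inequality. Letting $n\to\infty$ and then $t\downarrow0$ proves \eqref{eq:conv}.

For pairs without environment, \eqref{eq:conv} for $m=1$ means pointwise convergence of the mechanisms, and this implies \eqref{eq:conv} for all $m$. So in that case both steps of the converse need only $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Propositions \ref{prop:branch} and \ref{prop:param}(i) to constant sequences. They show that two pairs defining the same process have the same image under $H$, so the pairs are equal by Proposition \ref{prop:inj}. Thus $\cB$ is a metrisable space in bijection with $\mathbf\Psi$, and $H$ is well defined and injective on it. By Lemma \ref{lem:coal} and Proposition \ref{prop:branch}, convergence in $\cC$ and in $\cB$ is convergence of parameters. So $H$ is continuous by Proposition \ref{prop:param}(i).

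The growth vector can be changed freely without affecting $q_{\psi,\nu}$. Hence $H(\cB_{\rm lin})=\R^d\times\cC_{\rm MS}$ by Proposition \ref{prop:MS}. The pairs with $\nu=0$ give $\R^d\times\cC_\Lambda$ by \eqref{eq:JKR} and \eqref{eq:oldH}. By Propositions \ref{prop:GW} and \ref{prop:param}(ii), the proper elements of $\cC_{\rm GW}$ are exactly the proper $q_{\psi,\nu}$. By Lemma \ref{lem:lower}, these are the ones coming from $\cB_{\rm fin}$. On each of the two images, $H^{-1}$ is continuous by Proposition \ref{prop:param}(ii). This proves (a) and (b). Part (c) follows from (a) and Proposition \ref{prop:inj}.
\end{proof}

\section{Proof of the sequential sampling limit}\label{sec:sampling}

\begin{proof}[Proof of Theorem \ref{thm:sampling}]
For a polynomial $f$ on $S_m$, let $\mathcal Af$ be the restriction of $\cL(f\circ R)$ to $S_m$. By \eqref{eq:freq}, $\mathcal A$ preserves the polynomials of degree at most $k$, for every $k$. By admissibility it satisfies the positive maximum principle, and $\mathcal A1=0$. So $1-\mathcal A$ is injective, hence bijective, on each of these finite-dimensional spaces. By the Hille--Yosida theorem \cite[Theorem 4.2.2]{EK}, the closure of $\mathcal A$ generates a Feller process $\mathsf R$.

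Apply \eqref{eq:freq} to the sample formed by the blocks of $\pi$. It shows that $\mathcal A$ acts on the finite family $(F_\pi)$ as the rate matrix of $\Pi$. If a block of $\pi$ has mixed labels, the same is true of all later states, and both sides vanish. Exponentiating gives the duality. Differentiating the duality at $t=0$ and using the last claim of Lemma \ref{lem:freq} gives uniqueness of the rate function.

Let $x_n\to x$ in $S_m$. The functional $A_nf=n\bigl(\E_{x_n}f(X(n^{-1}\wedge\tau))-f(x_n)\bigr)$ is admissible at $x_n$. Optional stopping for $Y$ gives
\[
\E_{x_n}\varphi_\lambda(X(t\wedge\tau))-\varphi_\lambda(x_n)=\E_{x_n}\int_0^{t\wedge\tau}\cL\varphi_\lambda(X(s))\,ds,
\]
and the integrand is bounded before $\tau$. Applying this to the polynomial $\|\xi-\xi(x_n)\|_2^2$ shows that $X(t\wedge\tau)\to x$ in probability, uniformly in $t\le1/n$. In particular $\PP_{x_n}(\tau\le1/n)\to0$, and therefore $A_n\varphi_\lambda\to\cL\varphi_\lambda(x)$.

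By Lemma \ref{lem:kor}, $A_n(f\circ R)\to\mathcal Af(x)$ for every polynomial $f$. The left-hand side is the generator of $\overline R^n$ applied to $f$ at $x_n$. Since $S_m$ is compact, these generators converge uniformly on a core of the Feller process $\mathsf R$. This implies weak convergence in $D(\R_+,S_m)$ \cite[Theorems 1.6.1 and 4.2.11]{EK}.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:wp}}\label{app}

The operator $\tilde\cL$ maps a dense subspace of $C(\bar E)$ into $C(\bar E)$, annihilates constants, and satisfies the positive maximum principle. A c\`adl\`ag solution therefore exists for every initial law \cite[Theorem 4.5.4]{EK}. For uniqueness we use \cite[Theorem 4.4.2]{EK} twice. It states that if the initial law of a solution always determines its one-dimensional distributions, then it determines its law, and the solution is strong Markov.

\emph{Step 1: the killed process.} Let $E^\circ=(0,\infty)^{dm}$. For $\lambda\in E^\circ$ the function $\cL\varphi_\lambda$ is bounded on $E$. This follows from \eqref{eq:symbol}, since $r=\nu(\Delta>1/2)$ is finite, and \eqref{eq:v} keeps $v(\lambda)$ in a compact subset of $E^\circ$ when $\Delta(v)\le1/2$. Consider the martingale problem for $\cL$ and these $\varphi_\lambda$ on the one-point compactification $E\cup\{\dagger\}$, with all functions equal to $0$ at $\dagger$. We show that it has at most one solution.

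Let $X$ and $X'$ be solutions with the same initial law. For $\alpha>0$ put
\[
\phi(\lambda)=\int_0^\infty e^{-\alpha t}\bigl(\E\varphi_\lambda(X(t))-\E\varphi_\lambda(X'(t))\bigr)dt .
\]
This is the Laplace transform of a finite signed measure on $E$. It is bounded and continuous on $E$, and smooth on $E^\circ$. By \eqref{eq:symbol} and the martingale property, on $E^\circ$ we have
\[
\alpha\phi=\cL^*\phi+\int_{\{\Delta>1/2\}}(\phi\circ v-\phi)\,d\nu,\qquad \cL^*\phi:=-\langle\psi,\nabla\phi\rangle+\int_{\{\Delta\le1/2\}}(\phi\circ v-\phi)\,d\nu .
\]
Let $h(t)=(t-1-\log t)1_{\{t\le1\}}$. This is a decreasing $C^1$ function with $|h'(t)|\le t^{-1}1_{\{t\le1\}}$. Define
\[
W(\lambda)=1+\sum_{\ell,i}\bigl(\lambda_i^\ell+h(\lambda_i^\ell)\bigr).
\]
By Lemma \ref{lem:mech}(ii), $-\langle\psi,\nabla W\rangle\le CW$. If $\Delta(v)\le1/2$, then \eqref{eq:v} gives
\[
h(v_i(\lambda^\ell))-h(\lambda_i^\ell)\le-\log(1-\Delta(v))\le2\Delta(v),
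\]
and hence $W\circ v-W\le C\Delta(v)W$. Thus $\cL^*W\le C_0W$ for some constant $C_0$.

The sublevel sets of $W$ are compact in $E^\circ$, so for $\eps>0$ the function $\phi-\eps W$ attains its maximum there. At a maximum point, $\cL^*\phi\le\eps\cL^*W\le\eps C_0W$. For $\alpha\ge C_0$ it follows that
\[
\alpha\max(\phi-\eps W)\le2r\|\phi\|_\infty .
\]
Let $\eps\downarrow0$, and argue in the same way for $-\phi$. We obtain $\alpha\|\phi\|_\infty\le2r\|\phi\|_\infty$, so $\phi=0$ for all large $\alpha$. Since $\E\varphi_\lambda(X(t))$ is continuous in $t$ for $\lambda\in E^\circ$, the one-dimensional distributions agree. Hence so do the laws.

\emph{Step 2: the slowed process.} Let $Y$ be any solution for $\tilde\cL$. For $\lambda=(\frac12,\dots,\frac12)$, the bound \eqref{eq:lip} gives $\tilde\cL\varphi_\lambda\le C\varphi_\lambda$. So $e^{-Ct}\varphi_\lambda(Y(t))$ is a nonnegative supermartingale. It follows that $Y$ remains in $\partial$ from the first time $\sigma$ at which $Y$ or its left limit lies in $\partial$.

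Put $A(t)=\int_0^te^{-|Y(s)|}ds$, $\zeta=A(\infty)$ and $\gamma(t)=\inf\{s:A(s)>t\}$. Let $X^\dagger(t)=Y(\gamma(t))$ for $t<\zeta$, and $X^\dagger(t)=\dagger$ otherwise. For $\lambda\in E^\circ$, the martingale
\[
\varphi_\lambda(Y(s))-\int_0^s\cL\varphi_\lambda(Y)\,dA
\]
is bounded up to each time $\gamma(t)$. On $\{\zeta<\infty\}$ the process $\varphi_\lambda(Y(s))$ therefore converges as $s\to\infty$. The limit is $0$, because $e^{-|Y|}$ is integrable in time on this event. By optional stopping, $X^\dagger$ solves the problem of Step 1, so its law is determined by the initial law.

The path of $Y$ before $\sigma$ is a time change of $X^\dagger$, so its law is determined as well. For every $\lambda\in E$,
\[
\E\varphi_\lambda(Y(t))=\E\varphi_\lambda(Y(0))+\int_0^t\E\bigl[\tilde\cL\varphi_\lambda(Y(s));\,s<\sigma\bigr]ds .
\]
This determines the law of $Y(t)$ on all of $\bar E$, and uniqueness follows. Finally, the constant path solves the problem from any point of $\partial$. By the strong Markov property, $Y$ is absorbed there. \qed

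\end{document}
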